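\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\title[Effective bi-immunity and DNC functions of prescribed growth]{An effectively bi-immune set that computes no DNC function of prescribed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Computability Theory, DNC, Effective Bi-Immunity, Martin-L\"of Randomness, Entropy}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\upto}{{\upharpoonright}}
\newcommand{\N}{\mathbb N}

\begin{document}

\begin{abstract}
In \emph{Effective bi-immunity and randomness} \cite{bkk}, Beros, Khan and Kjos-Hanssen left open whether every effectively bi-immune set computes a Martin-L\"of random set. For each computable $h$, we construct an effectively bi-immune set that computes no $h$-bounded DNC function. Consequently, an effectively bi-immune set need not even compute a set of positive effective Hausdorff dimension. The separation extends to $\omega$-models. We also show that an adaptive form of effective bi-immunity characterizes the oracles that compute random sets.
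\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the computational strength of effectively bi-immune sets. Informally, such a set splits every computably enumerable (c.e.) set that is large in comparison with its index. Precise definitions are in Section \ref{preliminaries}.

Jockusch showed that the effectively immune sets have the same degrees as the diagonally non-computable (DNC) functions \cite{jockusch}. Jockusch and Lewis showed that every DNC function computes a bi-immune set \cite{joLe}, and Beros showed that this fails for effective bi-immunity \cite{beros}. It fails even for DNC functions of arbitrarily slow computable growth, by a theorem of Beros, Khan and Kjos-Hanssen \cite{bkk}. In the other direction, every effectively bi-immune set computes a DNC function with some computable bound. This is proved in \cite{bkk}, where it is also credited to Jain and to Patey. Every Martin-L\"of random set is effectively bi-immune, and \cite{bkk} leaves open whether every effectively bi-immune set computes a random set.

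Between computably bounded DNC functions and random sets lies a proper hierarchy, obtained by prescribing the bound \cite{akls, khanMiller}. Its relation to effective dimension is studied in \cite{greenbergMiller, liu}. Our main theorem says that effective bi-immunity reaches no level of this hierarchy. In particular, it answers the question from \cite{bkk} negatively.

\begin{Theorem}\label{main}
For every computable bound $h$, there is an effectively bi-immune set that computes no $h$-bounded DNC function. The set may be chosen effectively bi-immune relative to any given oracle, with a computable witness that depends only on $h$.
\end{Theorem}

The construction can be iterated.

\begin{Theorem}\label{ideal}
For every computable bound $h$, there is a Turing ideal that contains no $h$-bounded DNC function, but contains, for each of its members $X$, a set that is effectively bi-immune relative to $X$.
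\end{Theorem}

The situation is quite different if the programs that enumerate the sets to be split may inspect the splitting set at positions they have not chosen.

\begin{Theorem}\label{adaptive}
An oracle computes a Martin-L\"of random set if and only if it computes an adaptively effectively bi-immune set.
\end{Theorem}

The proof of Theorem \ref{main} follows the outline of forcing with bushy trees \cite{kumabeLewis, akls, khanMiller}: we extend a string while keeping a set of forbidden strings small. What is new is the notion of smallness, which is defined through the entropy of finite sets of coordinates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{preliminaries}

We use standard enumerations $\{W_e^X\}$, $\{\phi_e\}$ and $\{\Gamma_e\}$ of the $X$-c.e.~sets, the partial computable functions and the Turing functionals. Strings are binary, and a set of strings is \emph{open} if it is closed under extension. A computation $\Gamma_e^{Z\oplus\rho}(x)$ is allowed $|\rho|$ steps and may not query its second oracle beyond $\rho$. We write $f\leq^* g$ if $f(n)\leq g(n)$ for all but finitely many $n$. An \emph{operator} is a Turing functional that maps every function $\N\to\N$ to a total function. Random means Martin-L\"of random, and $K$ is prefix-free complexity; see \cite{dh}.

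\begin{Definition}
A set $A$ \emph{splits} $F$ if $F$ meets both $A$ and $\overline A$. We say that $A$ is \emph{effectively bi-immune relative to $X$} if there is a computable function $f$, called a \emph{witness}, such that $A$ splits $W^X_e$ whenever $|W^X_e|\geq f(e)$. When $X=\emptyset$, we say that $A$ is \emph{effectively bi-immune}.
\end{Definition}

Such a set splits every cofinite set, so it is infinite and coinfinite. Hence the definition agrees with the one in \cite{beros}.

\begin{Definition}
A total function $x$ is \emph{DNC} if there is no $e$ with $\phi_e(e)\downarrow=x(e)$. A \emph{bound} is a function $h:\N\to\N\setminus\{0,1\}$, and $x$ is \emph{$h$-bounded} if $x(n)<h(n)$ for all $n$. An \emph{order function} is a computable, nondecreasing, unbounded bound.
\end{Definition}

A DNC function that lies below $h$ at almost every argument can be made $h$-bounded, and kept DNC, by changing finitely many values. We use this without comment.

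%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Technical Definitions and Lemmas}

\begin{Definition}
A \emph{source above $\sigma$} is a rational-valued probability distribution $\lambda$ on the extensions of $\sigma$ of some fixed length. We identify $\lambda$ with the measure on $2^\N$ obtained by appending independent fair bits, so its length can be increased at will. For a finite set $J\subseteq[|\sigma|,\infty)$, the \emph{deficit} of $\lambda$ on $J$ is
$$\delta_\lambda(J)=|J|-H(\lambda_J),$$
where $\lambda_J$ is the marginal of $\lambda$ on $J$ and $H$ is Shannon entropy in bits.
\end{Definition}

When discussing sources above $\sigma$, we let $J$, $J'$ and $P$ range over finite subsets of $[|\sigma|,\infty)$. If $\lambda$ has length $\ell$, then $\delta_\lambda(J)=\delta_\lambda(J\cap[0,\ell))$.

\begin{Lemma}\label{entropy}
Let $\lambda$ be a source above $\sigma$ of length $\ell$.
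\begin{enumerate}[(a)]
\item If $J\subseteq J'$, then $0\leq\delta_\lambda(J)\leq\delta_\lambda(J')\leq\delta_\lambda(J)+|J'\setminus J|$.
\item $\delta_\lambda(J)-\delta_\lambda(J\cap P)\leq\delta_\lambda(J\cup P)-\delta_\lambda(P)$.
\item $\delta_\lambda(J)$ is a convex function of $\lambda$.
\item If $\lambda'$ is a source above $\sigma$ and $\lambda'\leq C\lambda$, then $\delta_{\lambda'}(J)\leq C(\delta_\lambda(J)+1)$.
\item If $\lambda'=\sum_{|\rho|=\ell}\lambda(\rho)\lambda_\rho$, where each $\lambda_\rho$ is a source above $\rho$, then
$$\delta_{\lambda'}(J)\leq\delta_\lambda(J\cap[0,\ell))+\sum_\rho\lambda(\rho)\,\delta_{\lambda_\rho}(J\setminus[0,\ell)).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (a)--(c) restate standard facts \cite{coverThomas}: one more bit adds between $0$ and $1$ to the entropy, entropy is submodular, and entropy is concave. For (d), write $\lambda=C^{-1}\lambda'+(1-C^{-1})\lambda''$. The entropy of a mixture of two distributions exceeds the weighted average of their entropies by at most $1$. Thus $H(\lambda_J)\leq C^{-1}H(\lambda'_J)+(1-C^{-1})|J|+1$, which rearranges to (d). For (e), apply the chain rule to the two parts of $J$. The conditional entropy of the second part can only decrease if we condition on all of $\rho$.
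\end{proof}

\begin{Definition}
Let $f:\N\to\N$.
\begin{enumerate}
\item A source $\lambda$ is \emph{$f$-diffuse} if $\delta_\lambda(J)\leq 2^{-j}|J|+f(j)$ for all $j$ and $J$.
\item An open set $S$ \emph{carries} $\lambda$ if, at some length, every string of positive probability is in $S$.
\item An open set is \emph{$f$-large above $\sigma$} if it carries an $f$-diffuse source above $\sigma$. Otherwise it is \emph{$f$-small above $\sigma$}.
\item $f^\circ(j)=2f(j+1)+j+2$.
\end{enumerate}
\end{Definition}

If $f\leq g$, then $g$-small sets are $f$-small. A set that is $f$-small above $\sigma$ does not contain $\sigma$, because the uniform source has deficit $0$.

Deficits are rational combinations of base $2$ logarithms of integers, so inequalities between them are decidable. To check that a source of length $\ell$ is $f^\circ$-diffuse, it suffices to consider $j\leq\ell$ and $J\subseteq[0,\ell)$. This property is therefore decidable when $f$ is computable.

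\begin{Lemma}\label{small}
Let $B$ and $S$ be open.
\begin{enumerate}[(a)]
\item If $B$ and $S$ are $f^\circ$-small above $\sigma$, then $B\cup S$ is $f$-small above $\sigma$.
\item If $S$ is $g$-large and $B$ is $(f+g)$-small above $\sigma$, then $B$ is $f$-small above some extension of $\sigma$ in $S$.
\item If $B$ is $f$-small above $\sigma$ and $g\leq^*f$, then $B$ is $g$-small above some proper extension of $\sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Suppose $B\cup S$ carries an $f$-diffuse source $\lambda$. One of $B$ and $S$ has probability at least $1/2$, and conditioning on it gives a source $\lambda'\leq2\lambda$. By Lemma \ref{entropy}(d), $\delta_{\lambda'}(J)\leq 2(2^{-j-1}|J|+f(j+1)+1)$, so $\lambda'$ is $f^\circ$-diffuse.

(b) Let $\lambda$ be a $g$-diffuse source whose support lies in $S$. If $B$ carried an $f$-diffuse source $\lambda_\rho$ above each $\rho$ in that support, then it would carry $\sum_\rho\lambda(\rho)\lambda_\rho$. This source is $(f+g)$-diffuse by Lemma \ref{entropy}(e).

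(c) Suppose not. Choose $j_0$ with $g(j)\leq f(j)$ for $j\geq j_0$, and let $T=2^{j_0}$ and $\ell_0=|\sigma|+1$. For $k=1,\ldots,T$, choose a $g$-diffuse source carried by $B$ above each extension of $\sigma$ of length $\ell_{k-1}$. Give these sources a common length $\ell_k>\ell_{k-1}$, and let $\lambda_k$ be their average, regarded as a source above $\sigma$. By Lemma \ref{entropy}(e), $\lambda_k$ is $g$-diffuse and $\delta_{\lambda_k}(J)\leq|J\cap[\ell_{k-1},\ell_k)|$.

By convexity, the average $\lambda$ of $\lambda_1,\ldots,\lambda_T$ is $g$-diffuse and satisfies $\delta_\lambda(J)\leq|J|/T$. Using the first property for $j\geq j_0$ and the second for $j<j_0$, we see that $\lambda$ is $f$-diffuse. As $B$ carries $\lambda$, this is a contradiction.
\end{proof}

The next lemma is the main step. It lets us guess correctly one of many values computed from a source, at an arbitrarily small cost in entropy per coordinate. We do this in $T$ different ways, arranged so that the loss of entropy falls mainly on $T$ disjoint sets of coordinates, and then average. The choice of the sets $P_k$ is an analogue, for Shannon entropy, of the density-restoring argument of \cite{glmwz}.

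\begin{Lemma}\label{key}
From $f:\N\to\N$, a bound $b$ and $t\in\N$, we can uniformly compute numbers $N$ and $c$ with the following property. Let $\lambda$ be an $f$-diffuse source above $\sigma$. For $n<N$, let $\gamma_n$ map the strings in the support of $\lambda$ to numbers less than $b(n)$. Then we can effectively find values $v_n<b(n)$ and a source $\lambda^*$ above $\sigma$, of the same length as $\lambda$, such that
\begin{enumerate}
\item $\lambda^*\leq2^c\lambda$;
\item each $\rho$ in the support of $\lambda^*$ satisfies $\gamma_n(\rho)=v_n$ for some $n<N$;
\item $\delta_{\lambda^*}(J)\leq\delta_\lambda(J)+2^{-t}|J|$ for all $J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $T=2^{t+1}$ and $N_0=p_0=0$. For $1\leq k\leq T$, define
\begin{align*}
N_k&=N_{k-1}+2^{p_{k-1}}, & c_k&=\max_{n<N_k}\lceil\log_2b(n)\rceil,\\
a_k&=2^{c_k}\big(f(c_k+t+2)+1\big), & p_k&=2p_{k-1}+2Ta_k.
\end{align*}
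Set $N=N_T$ and $c=c_T$. We define sources $\lambda_1,\ldots,\lambda_T$ and sets $\emptyset=P_0\subseteq P_1\subseteq\cdots\subseteq P_T$ with $|P_k|\leq p_k$.

Suppose $P_{k-1}$ is defined. To each assignment $\alpha\in2^{P_{k-1}}$ of positive $\lambda$-probability, allot its own number $n(\alpha)\in[N_{k-1},N_k)$. Let $v_{n(\alpha)}$ be a most probable value of $\gamma_{n(\alpha)}$ given $\alpha$; its conditional probability is at least $2^{-c_k}$. For the unused $n$ in this interval, let $v_n=0$. Put
$$\lambda_k=\sum_\alpha\lambda(\alpha)\,\lambda\big(\,\cdot\mid\alpha\text{ and }\gamma_{n(\alpha)}=v_{n(\alpha)}\big).$$
Then $\lambda_k\leq2^{c_k}\lambda$, and $\lambda_k$ has the same marginal on $P_{k-1}$ as $\lambda$. Write $\delta_k$ for $\delta_{\lambda_k}$. Lemma \ref{entropy}(d) and the diffuseness of $\lambda$ at $j=c_k+t+2$ give
$$\delta_k(J)\leq\frac{|J|}{2T}+a_k\quad\text{for all }J.$$

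Let $P_k$ maximize $\delta_k(P)-|P|/T$ among the finite sets $P\supseteq P_{k-1}$. Only coordinates below the length of $\lambda$ need be considered, so a maximizer exists and can be found. Comparing $P_k$ with $P_{k-1}$ gives
$$-\frac{p_{k-1}}T\leq\delta_k(P_k)-\frac{|P_k|}T\leq a_k-\frac{|P_k|}{2T},$$
and so $|P_k|\leq p_k$. This completes the recursion.

Now fix $J$. By Lemma \ref{entropy}(b) and the choice of $P_k$,
$$\delta_k(J)-\delta_k(J\cap P_k)\leq\delta_k(J\cup P_k)-\delta_k(P_k)\leq|J|/T.$$
Also, $\delta_k(J\cap P_{k-1})=\delta_\lambda(J\cap P_{k-1})\leq\delta_\lambda(J)$. With Lemma \ref{entropy}(a), these yield
$$\delta_k(J)\leq\delta_\lambda(J)+|J\cap(P_k\setminus P_{k-1})|+|J|/T.$$
Let $\lambda^*$ be the average of $\lambda_1,\ldots,\lambda_T$. Properties (1) and (2) hold for each $\lambda_k$, hence for $\lambda^*$. The sets $P_k\setminus P_{k-1}$ are disjoint, so convexity gives $\delta_{\lambda^*}(J)\leq\delta_\lambda(J)+2|J|/T$, which is (3).
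\end{proof}

Each requirement will weaken the sense in which the forbidden set is small. The last lemma of this section provides room for infinitely many such losses.

\begin{Lemma}\label{descent}
For every operator $\Theta$, there are uniformly computable functions $f_0,f_1,\ldots$ such that $\Theta(f_{i+1})\leq^*f_i$ for all $i$. This holds uniformly relative to any oracle used by $\Theta$.
\end{Lemma}

\begin{proof}
Replace $\Theta(f)(j)$ by $f(j)+\max\{\Theta(f')(j):f'\leq f\}$, which is computable from $f$ by compactness. We may thus assume that $\Theta$ is monotone and that $\Theta(f)\geq f$. Let $g_0=0$ and $g_{k+1}=\Theta(g_k)$, so that $g_0\leq g_1\leq\cdots$.

We define strictly increasing functions $s_i$ with $s_i(0)=0$, and put
$$f_i(j)=g_k(j)\quad\text{for }s_i(k)\leq j<s_i(k+1).$$
Let $s_0(k)=k$. For $k\geq1$, let $s_{i+1}(k)$ exceed $s_{i+1}(k-1)$ and every argument at which $g_{k-1}$ is queried in the computations of $\Theta(g_{k-1})(j)$ for $j<s_i(k+1)$.

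Suppose $k\geq1$ and $s_i(k)\leq j<s_i(k+1)$. The function $g=\max(f_{i+1},g_{k-1})$ agrees with $g_{k-1}$ below $s_{i+1}(k)$. Therefore $\Theta(f_{i+1})(j)\leq\Theta(g)(j)=g_k(j)=f_i(j)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of the Separation Theorems}

Theorems \ref{main} and \ref{ideal} both follow from the next proposition. No effectiveness is required of the sets $F_e$ in its statement.

\begin{Proposition}\label{preservation}
There is an operator taking each bound $h$ to a bound $h^*$ with the following property. Suppose $h$ is computable, $Z$ computes no $h^*$-bounded DNC function, and $F_0,F_1,\ldots\subseteq\N$. Then there is a set $A$ such that $Z\oplus A$ computes no $h$-bounded DNC function and $A$ splits every $F_e$ with $|F_e|\geq h^*(e)$.
\end{Proposition}

\begin{proof}
Fix a computable function $r$ such that, if $\phi_t(t)$ converges to the code of a tuple $(v_0,\ldots,v_{N-1})$ and $n<N$, then $\phi_{r(t,n)}(r(t,n))=v_n$. With $h$ as an oracle, we associate the following functions with each $f:\N\to\N$.

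\begin{itemize}
\item $N(t)$ and $c(t)$ are the numbers given by Lemma \ref{key} for the function $f^\circ$, the bound $n\mapsto h(r(t,n))$ and the number $t$.
\item $q(t)$ exceeds the code of every tuple $(v_n)_{n<N(t)}$ with $v_n<h(r(t,n))$.
\item $f^+(j)=f^\circ(j+1)+\max_{t\leq j}2^{c(t)}\big(f^\circ(j+c(t))+1\big)$.
\item $\Theta(f)=f+f^\circ+f^++q$.
\end{itemize}

Whatever the value of $t$, the source $\lambda^*$ that Lemma \ref{key} produces from an $f^\circ$-diffuse source with these parameters is $f^+$-diffuse. Indeed, for $j<t$, property (3) gives
$$\delta_{\lambda^*}(J)\leq2^{-j-1}|J|+f^\circ(j+1)+2^{-t}|J|\leq2^{-j}|J|+f^+(j).$$
For $j\geq t$, property (1) and Lemma \ref{entropy}(d) give
$$\delta_{\lambda^*}(J)\leq2^{c(t)}\big(2^{-j-c(t)}|J|+f^\circ(j+c(t))+1\big)\leq2^{-j}|J|+f^+(j).$$

Apply Lemma \ref{descent} to $\Theta$ to obtain $f_0,f_1,\ldots$, uniformly in $h$. Since $\Theta(f)\geq f$, we have $f_i\leq^*f_0$ for every $i$. Define
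$$m_e=2^{e+4}\big(f_0(e+4)+1\big)\quad\text{and}\quad h^*(e)=f_0(e)+m_e.$$

Now let $h$, $Z$ and $\{F_e\}$ be as in the statement; in particular, each $f_i$ is computable. We meet the requirements
$$R_i:\quad\Gamma_i^{Z\oplus A}\text{ is not an $h$-bounded DNC function}.$$
At the start of stage $i$ we have a string $\sigma_i$ and an open set $B_i$ that is $f_i$-small above $\sigma_i$. The set $A$ will extend $\sigma_i$ and have no prefix in $B_i$.

\smallskip
\textbf{Strategy:} To meet $R_i$, let $f=f_{i+1}$, with associated functions $N$, $q$ and $f^+$. As $\Theta(f)\leq^*f_i$, Lemma \ref{small}(c) gives a proper extension $\tau$ of $\sigma_i$ above which $B_i$ is $\Theta(f)$-small. Consider the uniformly $Z$-computable open sets
$$G_t=\big\{\rho:(\forall n<N(t))\ \Gamma_i^{Z\oplus\rho}(r(t,n))\downarrow<h(r(t,n))\big\}.$$

\textit{Case 1:} Some $G_t$ is $f^\circ$-small above $\tau$. Let $\sigma_{i+1}=\tau$ and $B_{i+1}=B_i\cup G_t$. By Lemma \ref{small}(a), $B_{i+1}$ is $f$-small above $\sigma_{i+1}$.

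\textit{Case 2:} Every $G_t$ is $f^\circ$-large above $\tau$. Given $t$, we can use $Z$ to search for an $f^\circ$-diffuse source above $\tau$ whose support lies in $G_t$. Apply Lemma \ref{key} to it, with $\gamma_n(\rho)=\Gamma_i^{Z\oplus\rho}(r(t,n))$. We obtain a tuple $(v^t_n)_{n<N(t)}$ such that the open set
$$S_t=\big\{\rho:(\exists n<N(t))\ \Gamma_i^{Z\oplus\rho}(r(t,n))\downarrow=v^t_n\big\}$$
is $f^+$-large above $\tau$.

The function sending $t$ to the code of this tuple is $Z$-computable. It lies below $q$, and $q\leq^*f_i\leq^*h^*$. By the hypothesis on $Z$, it is not DNC. Fix a $t$ for which $\phi_t(t)$ is the code of $(v^t_n)_{n<N(t)}$. By Lemma \ref{small}(b), there is an extension $\sigma_{i+1}\in S_t$ of $\tau$ above which $B_i$ is $f$-small. Let $B_{i+1}=B_i$.

\smallskip
\textbf{Construction:} For each $e$ with $|F_e|\geq h^*(e)$, choose $J_e\subseteq F_e$ of size $m_e$. Let $\sigma_0$ be the empty string, and let $B_0$ consist of the strings that are defined and constant on some $J_e$.

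We check that $B_0$ is $f_0$-small above $\sigma_0$. Let $\lambda$ be $f_0$-diffuse, and let $\pi_e$ be the probability of being constant on $J_e$. If $\pi_e>0$, then conditioning on this event gives a source whose deficit on $J_e$ is at least $m_e-1\geq m_e/2$. By Lemma \ref{entropy}(d),
$$\pi_e\leq\frac{\delta_\lambda(J_e)+1}{m_e/2}\leq\frac{2^{-e-4}m_e+f_0(e+4)+1}{m_e/2}=2^{-e-2}.$$
These probabilities sum to at most $1/2$, so $B_0$ does not carry $\lambda$.

At stage $i$ we follow the strategy for $R_i$. Finally, we let $A=\bigcup_i\sigma_i$.

\smallskip
\textbf{Verification:} The sets $B_i$ are open and increasing, and $\sigma_i\notin B_i$ for all $i$. Hence $A$ has no prefix in any $B_i$. For $i=0$, this says that $A$ splits every $J_e$, and so every $F_e$ with $|F_e|\geq h^*(e)$.

If Case 1 applied at stage $i$, then $A$ has no prefix in $G_t$, so $\Gamma_i^{Z\oplus A}$ is partial or is not $h$-bounded. If Case 2 applied, then $A$ has a prefix in $S_t$, so for some $n$,
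$$\Gamma_i^{Z\oplus A}(r(t,n))=v_n^t=\phi_{r(t,n)}(r(t,n)).$$
In both cases $R_i$ is met.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
No computable function is DNC. Given an oracle $X$, apply Proposition \ref{preservation} with $Z=\emptyset$ and $F_e=W_e^X$. The witness is $h^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
Apply Lemma \ref{descent} to the operator $a\mapsto(\max(a,h))^*$, and take the maximum of each resulting function with $h$. This gives computable bounds $h_i\geq h$ with $h_{i+1}^*\leq^*h_i$.

Let $Z_0=\emptyset$, and suppose that $Z_i$ computes no $h_i$-bounded DNC function. Then it computes no $h_{i+1}^*$-bounded DNC function. By Proposition \ref{preservation}, there is a set $A_i$, effectively bi-immune relative to $Z_i$, such that $Z_{i+1}=Z_i\oplus A_i$ computes no $h_{i+1}$-bounded DNC function.

The ideal generated by the sets $Z_i$ contains no $h$-bounded DNC function. If $X\leq_TZ_i$, then indices relative to $X$ can be computably translated into indices relative to $Z_i$. So $A_i$ is effectively bi-immune relative to $X$.
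\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the Characterization}

We replace c.e.~sets by the sets chosen by the nonmonotonic selection rules of Kolmogorov and Loveland; see \cite{mmnrs}.

\begin{Definition}
A \emph{selection rule} is a program that reads bits of an oracle one at a time, in an order that may depend on the bits already seen. It never reads a position twice, and just before reading a position it may \emph{select} that position. Let $S_e^A$ be the set of positions selected by the $e^{th}$ rule with oracle $A$. We call $A$ \emph{adaptively effectively bi-immune} if there is a computable $f$ such that $A$ splits $S_e^A$ whenever $|S_e^A|\geq f(e)$.
\end{Definition}

Restricting to rules that ignore the bits they read gives ordinary effective bi-immunity.

An \emph{$s$-tree} on $2^L$ is a decision tree that reads distinct coordinates until exactly $s$ remain unread. Its leaves partition $2^L$ into subcubes of dimension $s$. The tree \emph{isolates} $S\subseteq2^L$ if each leaf contains at most one point of $S$. The map in the next lemma plays a role similar to that of a deterministic condenser; compare \cite{gavinskyPudlak}.

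\begin{Lemma}\label{isolate}
For every finite set $\Omega$ of size $M\geq1$, there is a map $\chi:2^{2M}\to\Omega$ with the following property. If $s\geq1$ and $E\subseteq\Omega$ satisfies $0<|E|\leq2^{-s-8}M$, then some $s$-tree isolates $\chi^{-1}(E)$.
\end{Lemma}

\begin{proof}
Fix $s\geq1$ and $\theta\leq2^{-s-8}$. For $L\geq s$, let $S\subseteq2^L$ contain each point independently with probability $\theta$. A leaf containing $k$ points of $S$ has \emph{cost} $32^k$ if $k\geq2$, and cost $0$ otherwise. The cost of a tree is the sum of the costs of its leaves. Let $a_L$ be the expectation of the least cost of an $s$-tree. We have $a_s\leq\sum_{k\geq2}(32\cdot2^s\theta)^k\leq1/56$, and we claim that
\begin{equation}\label{recurrence}
a_{L+1}\leq2a_L\Big(\frac18+\sum_{s\leq d<L}a_d\Big).
\end{equation}

Divide $S\subseteq2^{L+1}$ into independent halves $S_0,S_1\subseteq2^L$ according to the last coordinate, $x$. If both halves have least cost $0$, then so does $S$. Suppose $S_0$ has least cost $C>0$, and fix an optimal tree for it, depending only on $S_0$. Call a node \emph{spoiled} if some leaf at or below it has positive cost. To build a tree for $S$, follow this tree without reading $x$ until one of two things happens.

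\begin{itemize}
\item We reach an unspoiled node, with $d$ unread coordinates besides $x$, where $s\leq d<L$. Read $x$. If $x=0$, continue along the same tree at no cost. If $x=1$, use an optimal tree for the part of $S_1$ in the current subcube, at expected cost $a_d$. For each $d$ there are at most $C$ such nodes, since their siblings are distinct spoiled nodes on a single level.

\item We reach a leaf containing $k\geq2$ points of $S_0$. Read a coordinate on which two of these points differ, and stop. Each of the two new leaves contains at most $k-1$ points from $S_0$. Their total expected cost is at most $2\cdot32^{k-1}(1+31\theta)^{2^{s-1}}\leq32^k/8$.
\end{itemize}

Given $S_0$, the new tree thus has expected cost at most $C(1/8+\sum_{s\leq d<L}a_d)$. Adding the symmetric contribution of $S_1$ proves \eqref{recurrence}. By induction, $a_L\leq2^{s-L}/56$. Since costs are integers, this also bounds the probability that no $s$-tree isolates $S$.

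Now choose $\chi$ uniformly at random. For each relevant pair $(E,s)$, we have $s\leq M$, and $\chi^{-1}(E)$ is a random set as above with $\theta=|E|/M$. The probability that some pair fails is at most $2^M\sum_{s\leq M}2^{s-2M}/56<1$.
\end{proof}

Both $\chi$ and the isolating trees can be found by exhaustive search. In the following proof, one part of a set tells us how long to wait for the other part to fail a test. That device is taken from Merkle, Miller, Nies, Reimann and Stephan \cite{mmnrs}.

\begin{proof}[Proof of Theorem \ref{adaptive}]
Consider the oracles $A$ such that rule $e$ selects at least $e+c+2$ positions and $A$ is constant on the first $e+c+2$ of them. They form a $\Sigma^0_1$ class of measure at most $2^{-e-c-1}$, uniformly in $e$ and $c$. The unions over $e$ form a Martin-L\"of test. So every random set is adaptively effectively bi-immune, with witness $e\mapsto e+c+2$ for some $c$.

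Conversely, let $A$ be adaptively effectively bi-immune with witness $f\geq1$. We compute two sets from $A$ and show that one of them is random.

\smallskip
\textbf{Construction:} We shall describe a selection rule for each $i,b\in\{0,1\}$ and $k\geq1$. By the Recursion Theorem, we may use a computable function $e(i,k,b)$ giving their indices. Put
$$s_k=2\max_{i,b}f(e(i,k,b))\quad\text{and}\quad\theta_k=2^{-s_k-8}.$$
We define finite sets $\Omega_k$ and $D_k=\Omega_1\times\cdots\times\Omega_k$, where $D_0$ contains only the empty tuple. An element $z$ of $\Omega_k$ consists of a table of bits $z(w)$, indexed by $w\in D_{k-1}$, together with a natural number less than $2\theta_k^{-2}\theta_{k+1}^{-1}$. The number serves only to make $\Omega_k$ large. For a finite or infinite sequence $z_1,z_2,\ldots$ with $z_k\in\Omega_k$, let $\Lambda(z_1,z_2,\ldots)$ be the binary sequence whose $k^{th}$ bit is $z_k(z_1,\ldots,z_{k-1})$.

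Let $\chi_k$ be the map of Lemma \ref{isolate} for $\Omega_k$. Computably choose disjoint intervals $I_{i,k}$ of length $2|\Omega_k|$, and define
$$z^i_k=\chi_k(A\upto I_{i,k})\quad\text{and}\quad Y_i=\Lambda(z^i_1,z^i_2,\ldots).$$
Both $Y_0$ and $Y_1$ are computable from $A$.

Let $U$ be a level of a universal Martin-L\"of test with measure at most $\theta_1/2$. Let $V_N$ consist of the strings of length $N$ that have a prefix enumerated into $U$ by stage $N$. For fixed $N\geq1$, we define sets $X_k\subseteq\Omega_{k+1}\times\cdots\times\Omega_N$ for $0\leq k\leq N$. Let $X_0=\Lambda^{-1}(V_N)$, and for $k\geq1$ let
$$E_k(u)=\{a\in\Omega_k:(a,u)\in X_{k-1}\},\qquad X_k=\{u:|E_k(u)|>\theta_k|\Omega_k|\}.$$

\textbf{Strategy:} The rule with index $e(i,k,b)$ acts as follows. It selects nothing if some step cannot be completed.
\begin{enumerate}[1.]
\item Read the intervals $I_{1-i,1},I_{1-i,2},\ldots$ until the least $N\geq1$ with $Y_{1-i}\upto N\in V_N$ is found. Check that $k\leq N$.
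\item Read $I_{i,k+1},\ldots,I_{i,N}$ and compute $E=E_k(z^i_{k+1},\ldots,z^i_N)$. Check that $0<|E|\leq\theta_k|\Omega_k|$.
\item On $I_{i,k}$, follow an $s_k$-tree that isolates $\chi_k^{-1}(E)$. Let $p$ be the unique point of $\chi_k^{-1}(E)$ in the leaf reached.
\item Select $f(e(i,k,b))$ of the unread positions of $I_{i,k}$ at which $p$ has value $b$.
\end{enumerate}

\textbf{Verification:} We first show that $X_N=\emptyset$ for each $N$. For $u=(z_{k+1},\ldots,z_N)$ and $w\in D_k$, define \emph{row $w$ of $u$} to be
$$\big(z_j(w,z_{k+1},\ldots,z_{j-1})\big)_{k<j\leq N}.$$
When $u$ is uniformly distributed, its rows are independent and uniformly distributed. This is because, given $z_{k+1},\ldots,z_{j-1}$, their bits with index $j$ are distinct entries of the table $z_j$.

We prove by induction on $k$ that membership of $u$ in $X_k$ depends only on its rows, and that $X_k$ has probability at most $\theta_{k+1}/2$. For $k=0$, the only row is $\Lambda(u)$, and both assertions follow from the choice of $U$.

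Let $k\geq1$. For $w\in D_{k-1}$, row $w$ of $(a,u)$ is the bit $a(w)$ followed by row $(w,a)$ of $u$. Hence, for fixed $a$, the event $a\in E_k(u)$ depends only on the rows of $u$ with index in $D_{k-1}\times\{a\}$. This gives the first assertion, and it shows that these events are independent as $a$ varies. So $|E_k(u)|/|\Omega_k|$ has mean at most $\theta_k/2$ and variance at most $1/(4|\Omega_k|)$. By Chebyshev's inequality, $X_k$ has probability at most $1/(\theta_k^2|\Omega_k|)\leq\theta_{k+1}/2$, completing the induction. As $X_N$ is a subset of a one-point space, it is empty.

Suppose now that neither $Y_0$ nor $Y_1$ is random, so that both lie in $U$. Let $N_i\geq1$ be least with $Y_i\upto N_i\in V_{N_i}$. Choose $i$ with $N_i\leq N_{1-i}$, and let $N=N_{1-i}$. Then $(z^i_1,\ldots,z^i_N)\in X_0$. Since $X_N=\emptyset$, there is a least $k\geq1$ such that $u=(z^i_{k+1},\ldots,z^i_N)\notin X_k$. For this $k$, we have $z^i_k\in E_k(u)$ and $|E_k(u)|\leq\theta_k|\Omega_k|$.

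The rules $e(i,k,0)$ and $e(i,k,1)$ therefore complete step 3, with $p=A\upto I_{i,k}$. Some value $b$ is taken by $p$ on at least half of the $s_k$ unread positions. For that $b$, rule $e(i,k,b)$ selects a set of size $f(e(i,k,b))$ that $A$ does not split, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusion}

Theorem \ref{main} shows that no fixed rate of growth of complexity can be extracted from effective bi-immunity.

\begin{Corollary}\label{complexity}
For every order function $g$, there is an effectively bi-immune set $A$ such that each $Y\leq_TA$ satisfies $K(Y\upto m)<g(m)$ for infinitely many $m$. In particular, some effectively bi-immune set computes no set of positive effective Hausdorff dimension, and hence no Martin-L\"of random set.
\end{Corollary}

\begin{proof}
Choose a computable increasing $\ell$ with $g(\ell(n))\geq n$, and a computable bound $h$ such that $h(n)$ exceeds the codes of all strings of length $\ell(n)$. If $\phi_n(n)$ is the code of $Y\upto\ell(n)$, then $K(Y\upto\ell(n))\leq2\log_2(n+1)+O(1)$. So any $Y$ with $K(Y\upto m)\geq g(m)$ for almost all $m$ computes an $h$-bounded DNC function. Now apply Theorem \ref{main} to $h$. For the last sentence, take $g(m)=\lfloor\sqrt m\rfloor+2$ and recall that the effective Hausdorff dimension of $Y$ is $\liminf_mK(Y\upto m)/m$.
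\end{proof}

\begin{Corollary}
Over $\mathsf{RCA}_0$, the existence of an effectively bi-immune set relative to every set does not imply weak weak K\"onig's lemma, even in $\omega$-models.
\end{Corollary}

\begin{proof}
Every $\omega$-model of weak weak K\"onig's lemma contains a random set, since some $\Pi^0_1$ class of positive measure consists of random sets. By the previous proof, there is a computable bound $h$ such that every random set computes an $h$-bounded DNC function. Apply Theorem \ref{ideal} to this $h$.
\end{proof}

For the last corollary we need two results mentioned in the introduction.

\begin{Theorem}[\cite{bkk}]\label{known}
\leavevmode
\begin{enumerate}
\item For every order function $h$, some $h$-bounded DNC function computes no effectively bi-immune set.
\item For every computable $f$, there is a computable bound $h$ such that every effectively bi-immune set with witness $f$ computes an $h$-bounded DNC function.
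\end{enumerate}
\end{Theorem}

\begin{Corollary}
For every order function $h$, the effectively bi-immune sets and the $h$-bounded DNC functions are Muchnik incomparable. Moreover, for every computable $f$, some effectively bi-immune set computes no effectively bi-immune set with witness~$f$.
\end{Corollary}

\begin{proof}
Combine Theorem \ref{main} with part (1) of Theorem \ref{known} for the first assertion, and with part (2) for the second.
\end{proof}

\end{document}
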